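\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{defi}{Definition}
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{rem}[teor]{Remark}

\def\Hom{\mathop{\rm Hom}\nolimits}
\def\End{\mathop{\rm End}\nolimits}
\def\cf{\mathop{\rm cf}\nolimits}

\begin{document}

\title{Almost split morphisms end in compact objects, unless there are large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\bf We determine the objects of a triangulated category in which a right almost split morphism, or an Auslander--Reiten triangle, can end. If the category is compactly generated, $\aleph_1$-compactly generated, or the derived category of a Grothendieck category, they are exactly the compact objects with local endomorphism ring. This is the triangulated counterpart of \v{S}aroch's solution to Auslander's problem for modules. For arbitrary well generated categories the same statement is true if $0^\sharp$ does not exist, and false if there is a strongly compact cardinal. The same dichotomy holds for the statement that the domain of a left almost split morphism is pure-injective. The positive results require no model.}
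\end{abstract}

\vspace*{1cm}

{\bf Introduction}

\vspace*{0.3cm}

Almost split morphisms were introduced by Auslander and Reiten and are among the basic tools of representation theory. Auslander proved that, over any ring, every finitely presented module with local endomorphism ring is the codomain of a right almost split morphism in the category of all modules, and he asked whether other modules can occur (see \cite{A}). The question stayed open for about forty years, until \v{S}aroch \cite{Sa} showed that they cannot.

Happel \cite{H} carried the theory over to triangulated categories, where almost split sequences are replaced by Auslander--Reiten triangles. For categories with coproducts the existence theorem is due to Krause \cite{K1}: by Brown representability, every compact object with local endomorphism ring is the end term of such a triangle. These triangles and their relation to purity were studied further by Beligiannis \cite{Be} and Krause \cite{K2}. Whether there are any others is the triangulated form of Auslander's problem, and we know of no answer in the literature. \v{S}aroch's proof does not transfer directly, since it rests on transfinite direct limits of modules. A triangulated category lacks those limits, and a well generated one may even lack nonzero compact objects.

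In this paper we settle the problem. The terminology is explained in Section \ref{sec.prelim}, and Theorem \ref{teor.main} contains a more general statement.

\vspace*{0.3cm}

{\bf THEOREM A}: Let $\mathcal{D}$ be a well generated triangulated category, and assume one of the following conditions:
\begin{enumerate}
\item[(a)] $\mathcal{D}$ is $\aleph_1$-compactly generated (for instance, compactly generated);
\item[(b)] $\mathcal{D}$ is the derived category of a Grothendieck category;
\item[(c)] $0^\sharp$ does not exist.
\end{enumerate}
Then, for an object $C$ of $\mathcal{D}$, the following are equivalent:
\begin{enumerate}
\item $C$ is the codomain of a right almost split morphism;
\item an Auslander--Reiten triangle ends in $C$;
\item $C$ is compact and its endomorphism ring is local.
\end{enumerate}
In case (c), moreover, the domain of every left almost split morphism in $\mathcal{D}$ is pure-injective.

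\vspace*{0.3cm}

The set-theoretic hypothesis in case (c) cannot be removed.

\vspace*{0.3cm}

{\bf THEOREM B}: If there is a strongly compact cardinal, then some well generated triangulated category has an Auslander--Reiten triangle whose last term is not compact and whose first term is not pure-injective.

\vspace*{0.3cm}

Since $0^\sharp$ does not exist in the constructible universe, we obtain:

\vspace*{0.3cm}

{\bf COROLLARY C}: Relative to the consistency of a strongly compact cardinal, ZFC does not decide whether all Auslander--Reiten triangles in well generated triangulated categories end in compact objects.

\vspace*{0.3cm}

Saor\'in \cite{S} proved that the heart of a set-generated t-structure in a well generated category is locally presentable. The idea there is to dispense with a model by using the few direct limits that do exist: a coproduct is the $\alpha$-directed colimit of its subcoproducts with fewer than $\alpha$ terms, and a morphism between coproducts can be studied through its restrictions to them. Our two constructions bear some resemblance to this. For Theorem A we build a morphism between two coproducts for which a certain factorization problem is solvable on all these subcoproducts, but not globally. For Theorem B we take a locally presentable heart of the kind that appears in \cite{S}, one which is not Ab5, and compute with its $\alpha$-directed colimits.

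The failure of global solvability comes from counting the branches of a tree. This device, and the way in which the local endomorphism ring is exploited, are adapted from \cite{Sa}; a similar count appears earlier in \cite{Ba}. Our two set-theoretic hypotheses play parallel roles in the work of Cort\'es-Izurdiaga and \v{S}aroch \cite{CS} on $\lambda$-pure-injective modules.

Section \ref{sec.prelim} collects definitions and known facts. Section \ref{sec.coproducts} analyses morphisms into coproducts and is the core of the positive results. Section \ref{sec.heart} constructs the counterexample. The main theorem opens Section \ref{sec.theorem}, and its proof takes up the rest of that section.

\section{Preliminaries} \label{sec.prelim}

Throughout, $\mathcal{D}$ is a triangulated category with coproducts and small Hom sets, and $\alpha$ and $\mu$ are infinite regular cardinals. A \emph{section} is a split monomorphism and a \emph{retraction} is a split epimorphism.

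For a coproduct $\coprod_{i\in I}Y_i$ we write $\iota_i$ for the injections, $p_i$ for the projection onto $Y_i$, and $p_J$ for the projection onto the subcoproduct indexed by $J\subseteq I$. The \emph{components} of a morphism $f:X\longrightarrow\coprod_{i\in I}Y_i$ are the morphisms $p_if$. They need not determine $f$. On the other hand, a morphism $g$ out of the coproduct is determined by the $g\iota_i$, and it factors through $p_{I\setminus J}$ if $g\iota_i=0$ for all $i\in J$.

We write $X^{(I)}$ for the coproduct of $I$ copies of $X$. For $J\subseteq I$, let $\sigma_J:X^{(I)}\longrightarrow X$ be given by $\sigma_J\iota_i=1_X$ if $i\in J$ and $\sigma_J\iota_i=0$ otherwise, and put $\sigma=\sigma_I$. A map of sets $\varphi:I\longrightarrow I'$ induces $\varphi_*:X^{(I)}\longrightarrow X^{(I')}$, with $\varphi_*\iota_i=\iota_{\varphi(i)}$, and
\begin{equation} \label{eq.push}
\sigma_{J}\varphi_*=\sigma_{\varphi^{-1}(J)}\qquad\text{for all }J\subseteq I'.
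\end{equation}

\subsection{$\alpha$-small and $\alpha$-supported objects}

An object is \emph{$\alpha$-small} if every morphism from it to a coproduct factors through a subcoproduct with fewer than $\alpha$ terms. \emph{Compact} means $\aleph_0$-small. For \emph{$\alpha$-compactly generated} and \emph{well generated} categories we refer to \cite{N}, from where we need only the following facts. In an $\alpha$-compactly generated category every nonzero object receives a nonzero morphism from an $\alpha$-small object. A well generated category has products and satisfies Brown representability, and each of its objects is $\alpha$-small for some $\alpha$. The derived category of a Grothendieck category is well generated \cite{N2}.

When $\mathcal{D}$ has products, an object $E$ is called \emph{pure-injective} if, for every set $I$, the morphism $\sigma:E^{(I)}\longrightarrow E$ factors through the canonical morphism $E^{(I)}\longrightarrow E^I$. In a compactly generated category this is the usual notion, by \cite[Theorem 1.8]{K3}.

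\begin{defi}
An object $C$ is \emph{$\alpha$-supported} if, for every morphism $h:C\longrightarrow C^{(I)}$, there is a subset $J\subseteq I$ with $|J|<\alpha$ such that $p_{I\setminus J}h$ is not a section.
\end{defi}

\begin{lema} \label{lema.supported}
Let $C$ be an object of $\mathcal{D}$.
\begin{enumerate}
\item If there is a nonzero morphism $x:X\longrightarrow C$ with $X$ an $\alpha$-small object, then $C$ is $\alpha$-supported.
\item If there is a coproduct-preserving additive functor $F$ from $\mathcal{D}$ to an Ab5 abelian category with $F(C)\neq 0$, then $C$ is $\aleph_0$-supported.
\end{enumerate}
\end{lema}
\begin{proof}
Let $h:C\longrightarrow C^{(I)}$ be given.

1) The morphism $hx$ factors through $C^{(J)}$ for some $J$ with $|J|<\alpha$. Then $p_{I\setminus J}hx=0$, so $p_{I\setminus J}h$ is not a section.

2) By Ab5, $F(C)$ is the union of the preimages under $F(h)$ of the subobjects $F(C)^{(J)}$, with $J$ finite. One of these preimages is nonzero, and it lies in the kernel of $F(p_{I\setminus J}h)$.
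\end{proof}

\subsection{Almost split morphisms}

A morphism $g:B\longrightarrow C$ is \emph{right almost split} if it is not a retraction and every non-retraction $X\longrightarrow C$ factors through it. \emph{Left almost split} morphisms are defined dually. A triangle $A\longrightarrow B\longrightarrow C\longrightarrow A[1]$ is an \emph{Auslander--Reiten triangle} if its first morphism is left almost split and its second one is right almost split. We say that it \emph{ends in} $C$, and we call $A$ and $C$ its first and last terms. No minimality is assumed for almost split morphisms.

It is convenient to pass to the connecting morphism. We call a nonzero morphism $\gamma:C\longrightarrow E$ \emph{right critical} if $\gamma h=0$ for every non-retraction $h:X\longrightarrow C$. We call it \emph{left critical} if $a\gamma=0$ for every non-section $a:E\longrightarrow Y$. In a triangle
$$B\stackrel{g}{\longrightarrow}C\stackrel{\gamma}{\longrightarrow}E\stackrel{f}{\longrightarrow}B[1],$$
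the morphism $g$ is right almost split if and only if $\gamma$ is right critical, and $f$ is left almost split if and only if $\gamma$ is left critical. We say that $\gamma$ is \emph{critical} if it has at least one of the two properties. The next lemma is standard.

\begin{lema} \label{lema.critical}
Let $\gamma:C\longrightarrow E$ be a morphism.
\begin{enumerate}
\item If $\gamma$ is right critical, then $\End(C)$ is local, and $r\in\End(C)$ is a unit exactly when $\gamma r\neq 0$. Moreover, for each nonzero $y:C\longrightarrow Y$ there is $a:Y\longrightarrow E$ with $\gamma=ay$.
\item If $\gamma$ is left critical, then for each nonzero $x:X\longrightarrow E$ there is $s:C\longrightarrow X$ with $\gamma=xs$.
\item If $\gamma$ is critical and $h:X\longrightarrow C$ satisfies $\gamma h\neq 0$, then there is $s:C\longrightarrow X$ with $\gamma hs=\gamma$.
\end{enumerate}
\end{lema}
\begin{proof}
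1) The endomorphisms of $C$ without a right inverse are the $r$ with $\gamma r=0$. They form a right ideal, which is therefore the unique maximal one. If $y\neq 0$, the morphism $\text{cocone}(y)\longrightarrow C$ is not a retraction. So it is killed by $\gamma$, and $\gamma$ factors through $y$.

2) This is dual to the last argument.

3) If $\gamma$ is right critical, then $h$ is a retraction and we take $s$ with $hs=1$. If $\gamma$ is left critical, we apply assertion 2 to $x=\gamma h$.
\end{proof}

We recall Krause's existence theorem with its proof, in order to make clear that compact generation is not needed.

\begin{prop}[\cite{K1}] \label{prop.Krause}
If $\mathcal{D}$ is well generated and $C$ is a compact object with local endomorphism ring, then an Auslander--Reiten triangle ends in $C$.
\end{prop}
\begin{proof}
Put $R=\End(C)$ and let $Q$ be the injective envelope of the simple right $R$-module. By Brown representability, the functor $\Hom_R(\Hom(C,-),Q)$ is represented by an object $E$. Then $\Hom(C,E)\cong Q$, and the natural map
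$$\Hom(X,E)\longrightarrow\Hom_R(\Hom(C,X),\Hom(C,E))$$
is bijective for all $X$. Let $\gamma$ generate the socle of $\Hom(C,E)$.

If $h:X\longrightarrow C$ is not a retraction, then $hs$ lies in the radical of $R$ for all $s:C\longrightarrow X$. Hence $\gamma hs=0$ for all $s$, and so $\gamma h=0$. If $a:E\longrightarrow Y$ satisfies $a\gamma\neq 0$, then $\Hom(C,a)$ is injective and therefore has a left inverse. This is induced by a left inverse of $a$. Thus $\gamma$ is both right and left critical.
\end{proof}

\subsection{Ladder systems}

A \emph{$\mu$-ladder system} is a family $(\eta_b)_{b\in B}$ of injective maps $\eta_b:\mu\longrightarrow W$ into a set $W$. It is \emph{$\alpha$-free} if, for every $B_0\subseteq B$ with $|B_0|<\alpha$, there are ordinals $i_b<\mu$ such that the tails $\{\eta_b(i): i_b\leq i<\mu\}$, for $b\in B_0$, are pairwise disjoint. Given a cardinal $\rho$, the system is \emph{$\rho$-large} if $W$ is infinite, $|W|\geq\rho$ and $2^{|B|}>2^{|W|}$.

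We use two results from set theory. The first follows from Jensen's covering lemma (see \cite{J}): if $0^\sharp$ does not exist, then $2^\nu=\nu^+$ and $\square_\nu$ hold for every singular strong limit cardinal $\nu$. The second is that $\square_\nu$, for $\nu$ singular, implies Shelah's principle $\text{ADS}_\nu$ (see \cite{CFM}). This principle asserts that there are cofinal subsets $A_\xi\subseteq\nu$ of order type $\cf\nu$, for $\xi<\nu^+$, with the following property: for each $\beta<\nu^+$ there is $g:\beta\longrightarrow\nu$ such that the sets $A_\xi\setminus g(\xi)$, for $\xi<\beta$, are pairwise disjoint.

\begin{prop} \label{prop.ladders}
Let $\mu$ be an infinite regular cardinal and let $\rho$ be any cardinal.
\begin{enumerate}
\item There is a $\rho$-large $\mu^+$-free $\mu$-ladder system.
\item If $0^\sharp$ does not exist, there is a $\rho$-large $\alpha$-free $\mu$-ladder system for every $\alpha$.
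\end{enumerate}
\end{prop}
\begin{proof}
Fix a strong limit cardinal $\nu$ of cofinality $\mu$ that is larger than $\mu$ and $\rho$ and, in assertion 2, larger than $\alpha$.

1) Let $(\nu_i)_{i<\mu}$ be increasing and cofinal in $\nu$. Put
$$B=\mathcal{P}(\nu),\qquad W=\{(i,Y): i<\mu,\ Y\subseteq\nu_i\},\qquad \eta_b(i)=(i,b\cap\nu_i).$$
Then $|W|=\nu$ and $|B|=2^\nu$, so the system is $\rho$-large. If $b\neq b'$, then $\eta_b(i)$ lies outside the image of $\eta_{b'}$ for all large $i$. Given $B_0$ of cardinality at most $\mu$, well-order it in type at most $\mu$. By regularity of $\mu$, each $\eta_b$ has a tail that misses the images of all the earlier ladders.

2) Take $W=\nu$ and $B=\nu^+$, and let $\eta_\xi$ be the increasing enumeration of the set $A_\xi$ given by $\text{ADS}_\nu$. The system is $\nu^+$-free, and $2^{|B|}>\nu^+=2^{|W|}$.
\end{proof}

\section{Morphisms into coproducts} \label{sec.coproducts}

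In this section $\gamma:C\longrightarrow E$ is a critical morphism. We first show that, if $C$ is not compact or $E$ is not pure-injective, then $\gamma$ can be written as a sum all of whose bounded partial sums vanish.

\begin{defi}
A \emph{$\gamma$-limit of length $\mu$} is a morphism $\delta:C\longrightarrow E^{(\mu)}$ such that $\sigma\delta=\gamma$ and $\sigma_J\delta=0$ for every bounded subset $J\subseteq\mu$.
\end{defi}

For such a $\delta$ we have $\sigma_J\delta=\gamma$ whenever $\mu\setminus J$ is bounded.

\begin{lema} \label{lema.regroup}
Let $I$ be an infinite set, and let $\delta:C\longrightarrow E^{(I)}$ satisfy $\sigma\delta=\gamma$ and $\sigma_J\delta=0$ whenever $|J|<|I|$. Then there is a $\gamma$-limit $\delta'$ of length $\cf|I|$ such that every $\sigma_{J'}\delta'$ has the form $\sigma_J\delta$ for some $J\subseteq I$.
\end{lema}
\begin{proof}
Choose $\varphi:I\longrightarrow\cf|I|$ such that the preimage of every bounded set has cardinality less than $|I|$. By (\ref{eq.push}), the morphism $\delta'=\varphi_*\delta$ has the required properties.
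\end{proof}

\begin{lema} \label{lema.limit exists}
There is a $\gamma$-limit in each of the following two situations:
\begin{enumerate}
\item $\gamma$ is right critical and $C$ is not compact;
\item $\gamma$ is left critical, $\mathcal{D}$ has products and $E$ is not pure-injective.
\end{enumerate}
\end{lema}
\begin{proof}
Let us call $\delta:C\longrightarrow E^{(I)}$ \emph{diffuse} if all its components vanish and $\sigma\delta=\gamma$. We begin by constructing a diffuse morphism.

In situation 1, take $f:C\longrightarrow\coprod_{i\in I}Y_i$ that factors through no finite subcoproduct. Suppose first that only finitely many components of $f$ are nonzero. Subtracting the corresponding morphisms $\iota_ip_if$, we get a nonzero $f'$ whose components all vanish. By Lemma \ref{lema.critical}(1), $\gamma=af'$ for some $a$. Then $(\coprod_i a\iota_i)f':C\longrightarrow E^{(I)}$ is diffuse.

Suppose now that $p_if\neq 0$ for all $i$ in a countably infinite set $N\subseteq I$, which we identify with $\omega$. Write $\gamma=a_np_nf$ for $n\in\omega$. All components of $d=(\coprod_n a_n)p_Nf:C\longrightarrow E^{(\omega)}$ are equal to $\gamma$. Let $\tau$ be the endomorphism of $E^{(\omega)}$ with $\tau\iota_n=\iota_{n+1}$. We have $p_0\tau=0$, $p_{n+1}\tau=p_n$ and $\sigma\tau=\sigma$. It follows that $\iota_0\gamma-(1-\tau)d$ is diffuse.

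In situation 2, choose a set $I$ such that $\sigma$ does not factor through $E^{(I)}\longrightarrow E^I$, and form a triangle $K\stackrel{x}{\longrightarrow}E^{(I)}\longrightarrow E^I\longrightarrow K[1]$. The components of $x$ vanish and $\sigma x\neq 0$. By Lemma \ref{lema.critical}(2), $\gamma=\sigma xs$ for some $s$, and $xs$ is diffuse.

Now choose a diffuse $\delta:C\longrightarrow E^{(I)}$ with $|I|$ minimal. The set $I$ is infinite, because $\gamma\neq 0$. Suppose that $\sigma_J\delta\neq 0$ for some $J$ with $|J|<|I|$. In situation 1 we can write $\gamma=a\sigma_J\delta$, and then $a^{(J)}p_J\delta$ is diffuse. In situation 2 we can write $\gamma=\sigma_J\delta s$, and then $p_J\delta s$ is diffuse. Both contradict minimality. So Lemma \ref{lema.regroup} applies to $\delta$.
\end{proof}

The next result is the key step. We spread a $\gamma$-limit along a ladder system and obtain a morphism $\Delta$ between two coproducts. Counting shows that some morphism $\gamma\sigma_A$ does not factor through $\Delta$. Freeness shows that it does so on every subcoproduct with fewer than $\alpha$ terms.

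\begin{prop} \label{prop.key}
Let $\delta$ be a $\gamma$-limit of length $\mu$, and let $(\eta_b:\mu\longrightarrow W)_{b\in B}$ be an $\alpha$-free $\mu$-ladder system which is $|\End(E)|$-large. Then there are a morphism $h:C\longrightarrow C^{(B)}$ and a subset $A\subseteq B$ with these properties:
\begin{enumerate}
\item $\gamma\sigma_Ah=\gamma$.
\item $\gamma p_bh=0$ for all $b\in B$.
\item For each $B_0\subseteq B$ with $|B_0|<\alpha$ there is $y:C^{(B)}\longrightarrow E$ such that $yh=0$ and $y\iota_b=\gamma\sigma_A\iota_b$ for all $b\in B_0$. Moreover, for every $b\in B$, the morphism $y\iota_b$ has the form $\sigma_J\delta$ for some $J\subseteq\mu$.
\end{enumerate}
\end{prop}
\begin{proof}
Define $\Delta:C^{(B)}\longrightarrow E^{(W)}$ by $\Delta\iota_b=(\eta_b)_*\delta$. By (\ref{eq.push}),
\begin{equation} \label{eq.Delta}
\sigma_Z\Delta\iota_b=\sigma_{\eta_b^{-1}(Z)}\,\delta\qquad\text{for all }Z\subseteq W\text{ and }b\in B.
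\end{equation}

There are $|\End(E)|^{|W|}\leq 2^{|W|}$ morphisms $E^{(W)}\longrightarrow E$. The $2^{|B|}$ morphisms $\gamma\sigma_A:C^{(B)}\longrightarrow E$, for $A\subseteq B$, are pairwise distinct. So we can fix $A$ such that $\gamma\sigma_A$ does not factor through $\Delta$. In a triangle
$$L\stackrel{\ell}{\longrightarrow}C^{(B)}\stackrel{\Delta}{\longrightarrow}E^{(W)}\longrightarrow L[1]$$
we then have $\gamma\sigma_A\ell\neq 0$. Lemma \ref{lema.critical}(3) gives $s:C\longrightarrow L$ with $\gamma\sigma_A\ell s=\gamma$. Put $h=\ell s$. Then assertion 1 holds, and $\Delta h=0$.

For assertion 2, let $Z$ be the image of $\eta_b$. If $b'\neq b$, the two ladders have disjoint tails. Hence $\eta_{b'}^{-1}(Z)$ has cardinality less than $\mu$, and so it is bounded. By (\ref{eq.Delta}), the morphisms $\sigma_Z\Delta$ and $\gamma p_b$ agree on every summand of $C^{(B)}$. Therefore $\gamma p_bh=\sigma_Z\Delta h=0$.

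For assertion 3, choose pairwise disjoint tails of the $\eta_b$ with $b\in B_0$. Let $Z$ be the union of those with $b\in A\cap B_0$, and put $y=\sigma_Z\Delta$. Clearly $yh=0$. The set $\eta_b^{-1}(Z)$ has bounded complement if $b\in A\cap B_0$, and it is bounded if $b\in B_0\setminus A$. The remaining claims now follow from (\ref{eq.Delta}).
\end{proof}

\section{A heart built from a strongly compact cardinal} \label{sec.heart}

In this section $\kappa$ is a strongly compact cardinal. Thus $\kappa$ is inaccessible, and every $\kappa$-complete filter on a set extends to a $\kappa$-complete ultrafilter.

Let $k$ be the field with two elements, and let $\mathcal{V}$ be the category of $k$-vector spaces of cardinality less than $\kappa$. It is essentially small and closed under products of fewer than $\kappa$ objects. Let $\mathcal{H}$ be the category of additive functors $M:\mathcal{V}\longrightarrow\text{Ab}$ that preserve these products. It is abelian, with kernels and cokernels computed pointwise.

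Since exact sequences in $\mathcal{V}$ split, the objects of $\mathcal{H}$ preserve all limits of size less than $\kappa$. By \cite[Theorem 1.46]{AR}, the category $\mathcal{H}$ is therefore locally $\kappa$-presentable, and each of its objects is a pointwise $\kappa$-directed colimit of representable functors.

Put $P=\Hom_k(k,-)$, so that $P(V)=V$ and $\Hom_\mathcal{H}(P,M)=M(k)$. Every $V\in\mathcal{V}$ is a direct summand of some $k^I$ with $|I|<\kappa$, and $M(k^I)=M(k)^I$. Hence evaluation at $k$ is exact and faithful. In other words, $P$ is a projective generator of $\mathcal{H}$, and $\End(P)=k$.

\begin{lema} \label{lema.injective}
Every nonzero morphism $P\longrightarrow M$ in $\mathcal{H}$ is a section. In particular, $P$ is injective.
\end{lema}
\begin{proof}
Given a nonzero $m\in M(k)$, we must find $t:M\longrightarrow P$ with $t_k(m)=1$. Write $M=\varinjlim_{\lambda\in\Lambda}\Hom_k(V_\lambda,-)$, where $\Lambda$ is $\kappa$-directed. An element $x\in M(V)$ is represented by linear maps $x_\lambda:V_\lambda\longrightarrow V$, defined for all $\lambda$ in a final segment of $\Lambda$. Any two such representations agree on a final segment. The linear forms $m_\lambda$ that represent $m$ are nonzero, so after passing to a final segment we can choose $v_\lambda\in V_\lambda$ with $m_\lambda(v_\lambda)=1$.

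The final segments of $\Lambda$ generate a $\kappa$-complete filter. Extend it to a $\kappa$-complete ultrafilter $U$. As $|V|<\kappa$, for each $x\in M(V)$ there is a unique $t_V(x)\in V$ such that
$$\{\lambda: x_\lambda(v_\lambda)=t_V(x)\}\in U.$$
The maps $t_V$ are additive and natural in $V$, and $t_k(m)=1$. Finally, an object of an abelian category is injective when all monomorphisms out of it split.
\end{proof}

The derived category of a locally presentable abelian category with a projective generator is well generated \cite{PS}. This applies to $\mathcal{D}(\mathcal{H})$. Note that $\mathcal{H}$ is the heart of the t-structure generated by $P$.

\begin{prop} \label{prop.example}
In $\mathcal{D}(\mathcal{H})$, the triangle $P[-1]\longrightarrow 0\longrightarrow P\stackrel{1}{\longrightarrow}P$ is an Auslander--Reiten triangle. The object $P$ is neither compact nor pure-injective.
\end{prop}
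\begin{proof}
Since $P$ is projective and injective in $\mathcal{H}$, the functor $H^0$ gives bijections
$$\Hom(P,X)\cong\Hom_\mathcal{H}(P,H^0X)\qquad\text{and}\qquad\Hom(X,P)\cong\Hom_\mathcal{H}(H^0X,P)$$
for every complex $X$. By Lemma \ref{lema.injective}, every nonzero morphism $P\longrightarrow X$ is then a section. If $f:X\longrightarrow P$ is nonzero, then, as $P$ generates $\mathcal{H}$, there is $s:P\longrightarrow X$ with $fs\neq 0$. This forces $fs=1$, so $f$ is a retraction. Hence $1_P$ is both left and right critical.

By Yoneda's lemma, $\Hom_k(k^\omega,-)$ is the coproduct $P^{(\omega)}$ in $\mathcal{H}$. Being projective, it is also the coproduct in $\mathcal{D}(\mathcal{H})$. A morphism $\delta:P\longrightarrow P^{(\omega)}$ is thus the same as a linear form $\phi$ on $k^\omega$. Its components are the values of $\phi$ on the standard unit vectors, and $\sigma\delta$ is the value of $\phi$ on $(1,1,\dots)$.

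Choose $\phi$ that vanishes on the finitely supported sequences and takes the value $1$ on $(1,1,\dots)$. Then $\delta$ is nonzero and all its components vanish, so $P$ is not compact. The composite of $\delta$ with $P^{(\omega)}\longrightarrow P^\omega$ is zero while $\sigma\delta=1$, so $P$ is not pure-injective.
\end{proof}

\section{The theorem} \label{sec.theorem}

Our main result does not ask for any generation hypothesis in its first part.

\begin{teor} \label{teor.main}
Let $\mathcal{D}$ be a triangulated category with coproducts.
\begin{enumerate}
\item Let $C$ be an $\alpha$-supported object which is the codomain of a right almost split morphism. If $\alpha\leq\aleph_1$, or if $0^\sharp$ does not exist, then $C$ is compact.
\item If $\mathcal{D}$ is well generated and $0^\sharp$ does not exist, then the domain of every left almost split morphism is pure-injective.
\item If there is a strongly compact cardinal, then there is a well generated $\mathcal{D}$ in which the conclusions of assertions 1 and 2 both fail, for the last and first terms of one Auslander--Reiten triangle.
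\end{enumerate}
\end{teor}

\begin{rem}
Assertion 1 covers, in ZFC, many categories that are not compactly generated. One example is the homotopy category of projective modules over an arbitrary ring, which is $\aleph_1$-compactly generated \cite{N3}. Another is the derived category of sheaves of abelian groups on a connected non-compact manifold of positive dimension. It has no nonzero compact objects \cite{N2}, and hence it has no right almost split morphisms at all.
\end{rem}

In the next two lemmas $\gamma:C\longrightarrow E$ is right critical and $C$ is $\alpha$-supported. A \emph{unit} means a unit of the local ring $\End(C)$. We use the following consequence of the definition of an $\alpha$-supported object:

\begin{itemize}
\item[$(*)$] For each $h:C\longrightarrow C^{(B)}$ there is $B_0\subseteq B$, with $|B_0|<\alpha$, such that the following holds. If $r,r':C^{(B)}\longrightarrow C$ satisfy $r\iota_b=r'\iota_b$ for all $b\in B_0$, and $rh$ is a unit, then $r'h$ is a unit.
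\end{itemize}

Indeed, choose $B_0$ such that $p_{B\setminus B_0}h$ is not a section. Since $r-r'$ factors through $p_{B\setminus B_0}$, the endomorphism $(r-r')h$ is not a unit. The claim follows because $\End(C)$ is local.

The first lemma improves the $\gamma$-limit of Lemma \ref{lema.limit exists} in two ways: it bounds the length and it controls the partial sums.

\begin{lema} \label{lema.short limit}
If $C$ is not compact, then there is a $\gamma$-limit $\delta$ of length $\mu<\alpha$ such that $\sigma_J\delta\in\gamma\End(C)$ for all $J\subseteq\mu$.
\end{lema}
\begin{proof}
By Lemma \ref{lema.limit exists} there is a $\gamma$-limit of some length. Apply Proposition \ref{prop.key} to it and to a ladder system given by Proposition \ref{prop.ladders}(1). Assertions 1 and 2 of Proposition \ref{prop.key}, together with Lemma \ref{lema.critical}(1), give $h:C\longrightarrow C^{(B)}$ and $A\subseteq B$ such that $\sigma_Ah$ is a unit and no component of $h$ is a unit. For $B_0$ as in $(*)$, the endomorphism $\sigma_{A\cap B_0}h$ is also a unit.

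Projecting onto $C^{(A\cap B_0)}$, we see that there is a morphism $u:C\longrightarrow C^{(I)}$, with $|I|<\alpha$, such that $\sigma u$ is a unit and no component of $u$ is a unit. Choose such a $u$ with $|I|$ minimal. After replacing $u$ by $u(\sigma u)^{-1}$ we may assume that $\sigma u=1$. The set $I$ is infinite, since $\End(C)$ is local. If $J\subseteq I$ and $|J|<|I|$, then minimality, applied to $p_Ju$, shows that $\sigma_Ju$ is not a unit. Hence $\gamma\sigma_Ju=0$.

The morphism $\gamma^{(I)}u:C\longrightarrow E^{(I)}$ satisfies $\sigma_J\gamma^{(I)}u=\gamma\sigma_Ju$ for every $J\subseteq I$. So Lemma \ref{lema.regroup} turns it into the desired $\gamma$-limit, of length $\cf|I|<\alpha$.
\end{proof}

\begin{lema} \label{lema.no short limit}
Suppose that there is an $\alpha$-free $\mu$-ladder system which is $|\End(E)|$-large. Then no $\gamma$-limit $\delta$ of length $\mu$ satisfies $\sigma_J\delta\in\gamma\End(C)$ for all $J\subseteq\mu$.
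\end{lema}
\begin{proof}
Suppose that $\delta$ is such a limit, and let $h$ and $A$ be given by Proposition \ref{prop.key}. Then $\sigma_Ah$ is a unit. Choose $B_0$ for $h$ as in $(*)$, and let $y$ be as in Proposition \ref{prop.key}(3).

By the hypothesis on $\delta$, we can write $y\iota_b=\gamma r_b$ with $r_b\in\End(C)$, for every $b\in B$. For $b\in B_0$ we may take $r_b=\sigma_A\iota_b$. Let $r:C^{(B)}\longrightarrow C$ be defined by $r\iota_b=r_b$, so that $y=\gamma r$. By $(*)$, the endomorphism $rh$ is a unit. But $\gamma rh=yh=0$, which contradicts $\gamma\neq 0$.
\end{proof}

{\bf Proof of Theorem \ref{teor.main}:}

1) Complete the right almost split morphism to a triangle, obtaining a right critical $\gamma:C\longrightarrow E$. Suppose that $C$ is not compact, and take $\delta$ of length $\mu<\alpha$ as in Lemma \ref{lema.short limit}. If $\alpha\leq\aleph_1$, then necessarily $\mu=\aleph_0$ and $\alpha=\mu^+$, so Proposition \ref{prop.ladders}(1) provides the ladder system required in Lemma \ref{lema.no short limit}. If $0^\sharp$ does not exist, Proposition \ref{prop.ladders}(2) provides it. In both cases Lemma \ref{lema.no short limit} is contradicted.

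2) Let $E$ be the domain of a left almost split morphism, and let $\gamma:C\longrightarrow E$ be the associated left critical morphism. Choose $\alpha$ such that $C$ is $\alpha$-small. If $E$ is not pure-injective, Lemma \ref{lema.limit exists} gives a $\gamma$-limit. Apply Proposition \ref{prop.key} to it and to an $\alpha$-free ladder system given by Proposition \ref{prop.ladders}(2).

The resulting morphism $h$ factors through $C^{(B_0)}$ for some $B_0\subseteq B$ with $|B_0|<\alpha$. The corresponding morphism $y$ agrees with $\gamma\sigma_A$ on $C^{(B_0)}$. Therefore $\gamma=\gamma\sigma_Ah=yh=0$, a contradiction.

3) This is Proposition \ref{prop.example}. \hfill$\Box$

\vspace*{0.3cm}

{\bf Proof of Theorems A and B:}

In Theorem A, the implication $(3)\Longrightarrow(2)$ is Proposition \ref{prop.Krause}, and $(2)\Longrightarrow(1)$ is trivial. Assume condition 1. Then $C\neq 0$, and $\End(C)$ is local by Lemma \ref{lema.critical}. By Lemma \ref{lema.supported}(1), $C$ is $\aleph_1$-supported in case (a), and it is $\alpha$-supported for some $\alpha$ in case (c). In case (b) it is $\aleph_0$-supported, by Lemma \ref{lema.supported}(2) applied to the functor $\coprod_{n\in\mathbb{Z}}H^n$. So $C$ is compact by Theorem \ref{teor.main}(1). The last sentence of Theorem A is Theorem \ref{teor.main}(2), and Theorem B is Theorem \ref{teor.main}(3). \hfill$\Box$

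\begin{rem}
Two questions are left open. We do not know the exact consistency strength of a counterexample, which by our results lies between $0^\sharp$ and a strongly compact cardinal. Nor do we know whether Theorem \ref{teor.main}(2) holds in ZFC for compactly generated categories.
\end{rem}

\end{document}
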